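\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SH}{\mathit{SH}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Knots, sutures and adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Kronheimer and Mrowka's invariance and non-vanishing theorems for the monopole and instanton homology of sutured manifolds. The resulting proof of Property P uses no excision theorem.
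\end{abstract}

\tableofcontents

\section{Introduction}

The monopole and instanton homology groups of a balanced sutured manifold $M$ were introduced by Kronheimer and Mrowka in \cite{KM}. One embeds $M$ in a closed manifold $Y$ containing a distinguished surface $R$, and takes the part of the Floer homology of $Y$ on which the adjunction inequality for $R$ is sharp. The central results of \cite{KM} are that this group is independent of the closure $(Y,R)$ (Theorem~4.4 and section~7.4 there), that the instanton group is non-zero when $M$ is taut (Theorem~7.12), and that a similar non-vanishing holds for closed manifolds (Theorem~7.21). The last of these implies Property P.

The original proofs rest on a family of excision theorems. To change the genus of $R$ one excises along tori. For monopoles this calls for local coefficients, gluing along $3$-tori, and the invariants of elliptic surfaces. Excision is used again for disjoint unions and product annuli. Those results, with Juh\'asz's reduction to ``good'' surfaces \cite{Juhasz}, lead to a decomposition theorem. The closed case is then reached by doubling and one more excision.

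Our purpose is to prove the same theorems without these steps. The exact triangle shows in a few lines that the group is unchanged when $Y$ is cut along $R$ and reglued. After that, we choose the gluing so that the two groups we wish to compare lie in the Floer homology of \emph{one} manifold. In section~\ref{sec:genus} a single $Y$ is a closure of $M$ of genus $g$ and also of genus $g+1$, and the adjunction inequality forces the two subgroups to be equal. In section~\ref{sec:decomp} a single $Y$ is a closure of $M$ and also of the manifold obtained by decomposing $M$. This construction accepts the surfaces of Gabai's hierarchy as they come, and it applies equally when there are no sutures. Invariance is Theorem~\ref{thm:indep} below, the non-vanishing results are Theorems~\ref{thm:taut} and~\ref{thm:closed}, and Property P is Corollary~\ref{cor:P}.

Several ideas are borrowed. The use of the triangle to absorb Dehn twists goes back to Ozsv\'ath and Szab\'o \cite{OS}, and appears in the sutured setting in \cite{BS}. Obtaining a direct summand from the adjunction inequality is the last step of \cite[Lemma~6.10]{KM}. Spinning a surface around $R$ is Gabai's device, and carrying an arbitrary bundle along a hierarchy is done in \cite{DIS}. The closest earlier simplification is Ni's \cite{Ni}, which avoids doubling by means of Gabai's internal hierarchy for closed manifolds. That route requires a further analysis of Gabai's complexity, whereas we need only the statement of the usual hierarchy theorem. Our Lemma~\ref{lem:primitive} is \cite[Proposition~4.1]{Ni}, with a shorter proof. Li and Ye \cite{LY} develop sutured homology from axioms like those of section~\ref{sec:background}, but their group depends a priori on the genus of the closure. To our knowledge, the proof of Proposition~\ref{prop:genus} and the route to the decomposition theorem through Lemma~\ref{lem:spin} are new.

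Like \cite{KM}, we quote Mu\~noz's calculation and Gabai's theorems. The instanton triangle is needed for Property P in any case. The monopole triangle over $\Z$ is recent \cite{QY}, and enters only in Lemma~\ref{lem:reglue}. Floer's original excision theorem appears once, in section~\ref{sec:one}, to cover the instanton closures of genus one that \cite{KM} also permits. Nothing later depends on that subsection. We do not revisit the results of \cite{KM} on fibered knots.

\section{Background}\label{sec:background}

\subsection{The Floer groups recalled}

All manifolds are oriented, so a surface in a $3$-manifold has a preferred normal direction. We write $I=[0,1]$. Let $Y$ be a closed, connected $3$-manifold. We use one notation for both theories.

In the \emph{monopole case}, put $\Lambda=\Z$ and let $\HH(Y)$ be the ``to'' version of monopole Floer homology \cite{KMbook}. For a homomorphism $s:H_2(Y)\to\C$, let $\HH(Y,s)$ be the sum over the spin$^c$ structures whose first Chern class evaluates as $s$.

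In the \emph{instanton case}, put $\Lambda=\C$. Every $3$-manifold now carries a class $w\in H^2(\,\cdot\,;\Z/2)$, and submanifolds carry its restriction. If $w$ is odd on some surface in $Y$, we have the complex vector space $I_*(Y)_w$ of \cite{Donaldson}. It has commuting operators $\mu(y)$ and $\mu(\sigma)$, where $y$ is a point and $\mu(\sigma)$ is linear in $\sigma\in H_2(Y)$. Let $\HH(Y)$ be the generalized $2$-eigenspace of $\mu(y)$. Let $\HH(Y,s)\subset\HH(Y)$ be the simultaneous generalized eigenspace on which each $\mu(\sigma)$ has eigenvalue $s(\sigma)$.

In both cases $\HH(Y)=\bigoplus_s\HH(Y,s)$. For a closed surface $\Sigma\subset Y$, set
\[
 \delta_s(\Sigma)=-\chi(\Sigma)-s([\Sigma]),\qquad
 \HH(Y|\Sigma)=\bigoplus_{\delta_s(\Sigma)=0}\HH(Y,s).
\]
We call $\Sigma$ \emph{odd} if it is connected, has positive genus, and has odd pairing with $w$. In the monopole case, every condition on $w$ is to be ignored.

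\subsection{Products and the adjunction inequality}

\begin{proposition}\label{prop:adj}
\begin{enumerate}
\item Let $\Sigma$ be a closed, connected surface of genus $g$, with $g\ge2$ for monopoles and $g\ge1$ for instantons. If $w$ is dual to the circle factor, then $\HH(S^1\times\Sigma|\Sigma)\cong\Lambda$.
\item If $\Sigma\subset Y$ is odd and $\HH(Y,s)\ne0$, then $\delta_s(\Sigma)$ is real and non-negative.
\end{enumerate}
\end{proposition}

\begin{proof}
For monopoles, see \cite{MW} and \cite[Corollary~40.1.2]{KMbook}. For instantons, Mu\~noz \cite[Proposition~20 and its proof]{Munoz} shows that the joint eigenvalues of $(\mu(\Sigma),\mu(y))$ on $I_*(S^1\times\Sigma)_w$ are, in our normalization,
\[
 (i^r\,2k,\ (-1)^r\,2),\qquad 0\le k\le g-1,\quad 0\le r\le 3,
\]
and that the generalized eigenspace for $(2g-2,2)$ is one-dimensional. This gives (a).

For (b) we recall the usual argument (compare \cite[Corollary~7.2]{KM}). Remove a copy of $D^2\times\Sigma$ from the interior of $I\times Y$. The remaining cobordism gives a map $\psi:I_*(S^1\times\Sigma)_w\otimes I_*(Y)_w\to I_*(Y)_w$. If $v$ is the relative invariant of $D^2\times\Sigma$, then $p\,x=\psi(p\,v\otimes x)$ for every polynomial $p$ in $\mu(\Sigma)$ and $\mu(y)$. So a polynomial that annihilates $I_*(S^1\times\Sigma)_w$ also annihilates $I_*(Y)_w$, and the joint eigenvalues for $Y$ are among those listed. On $\HH(Y)$ the exponent $r$ is even, and (b) follows.
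\end{proof}

\begin{remark}
By the same argument and (a), the operators $\mu(\Sigma)$ and $\mu(y)$ act as scalars on $\HH(Y|\Sigma)$. So this is the group $I_*(Y|\Sigma)_w$ of \cite{KM}, whether ``eigenspace'' is read in the ordinary or the generalized sense.
\end{remark}

\subsection{The exact triangle}

Let $K\subset Y$ be a framed knot disjoint from an odd surface $R$, and let $Y_0$ and $Y_1$ be the results of $0$- and $1$-surgery. In the instanton case, represent $w$ by a closed curve $\omega$ disjoint from $K$. Equip $Y_1$ with $\omega$, and $Y_0$ with the union of $\omega$ and the core of the surgery. The three Floer groups then form an exact triangle whose maps come from the surgery cobordisms. For instantons this is Floer's theorem \cite{Floer,BD}, in the form of \cite[Theorem~2.1]{Scaduto}. For monopoles it is proved over $\Z/2$ in \cite{KMOS} and over $\Z$ in \cite{QY}.

Each cobordism contains $I\times R$, so the maps respect the value of $s([R])$. We obtain an exact sequence
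\begin{equation}\label{eq:triangle}
 \cdots\to\HH(Y|R)\to\HH(Y_0|R)\to\HH(Y_1|R)\to\HH(Y|R)\to\cdots.
\end{equation}

\subsection{Sutured manifolds}

We follow \cite{G1}, omitting the sutures from the notation. The boundary of a sutured manifold $M$ is $R_+(M)\cup A(M)\cup R_-(M)$, where $A(M)$ is a union of annuli around the sutures. The normal points out of $M$ along $R_+$ and into $M$ along $R_-$. Write $R(M)=R_+\cup R_-$. We say $M$ is \emph{balanced} if neither $M$ nor $R(M)$ has a closed component and $\chi(R_+)=\chi(R_-)$. It is \emph{taut} if $M$ is irreducible and $R(M)$ is incompressible and minimizes the Thurston norm in $H_2(M,A(M))$.

A \emph{decomposing surface} $S$ is a properly embedded surface meeting each annulus of $A(M)$ in spanning arcs, or in circles parallel to the suture and oriented like it. Cutting along $S$ gives a sutured manifold $M_S$, in which the two copies of $S$ are assigned to $R_\pm$ according to their normals.

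\begin{theorem}[Gabai]\label{thm:Gabai}
\begin{enumerate}
\item \textup{\cite[Theorem~4.2]{G1}} A connected, taut sutured manifold with non-empty boundary can be reduced to a product by finitely many decompositions. Each decomposing surface is connected, has non-empty boundary, and meets each component of $R_\pm$ in a possibly empty family of parallel, coherently oriented, non-separating curves or arcs.
\item \textup{\cite[Lemmas~0.6 and~0.7]{G2}; see \cite[Theorem~2.8]{Ni}.} Let $M$ be taut and without sutures. Let $C\subset\partial M$ be a union of disjoint, oriented, essential curves whose class is non-zero in $H_1(\partial M)$ and zero in $H_1(M)$. Then $C$ bounds a surface $S$ without closed components such that $M_S$ is taut.
\item \textup{\cite[Lemma~0.4]{G2}} Suppose no component of $\partial S$ lying in $R(M)$ bounds a disk in $R(M)$ or in $S$. If $M_S$ is taut, then so is $M$.
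\end{enumerate}
\end{theorem}

\section{Floer homology for sutured manifolds}

\subsection{The definition}

By a \emph{block} of genus $g$ we mean a connected sutured manifold $N$, without sutures, in which $R_+$ and $R_-$ are connected surfaces of genus $g$. For monopoles we require $g\ge2$. For instantons we require $g\ge1$ and that $w$ be odd on $R_\pm$. A \emph{closing} of $N$ is a pair $(Y,R)$ formed by gluing $R_+$ to $R_-$ by an orientation-preserving diffeomorphism $h$, together with any extension of $w$ to $Y$.

Let $M$ be balanced. Choose a connected surface $T$ with one boundary circle for each suture, and glue $\partial T\times I$ to $A(M)$ to form
\[
 N=M\cup(T\times I).
\]
As in \cite{KM}, we require $T$ to contain a simple closed curve $c$ whose copies $c_\pm\subset R_\pm(N)$ are both non-separating, and for monopoles we require $R_\pm(N)$ to have genus at least $2$. With $\Z/2$ coefficients, $H^3(N,M)=0$ and $H^2(N,M)$ is generated by the dual of a vertical arc. So the class $w$ on $M$ has a unique extension to $N$ that is odd on $R_\pm$, and $N$ is a block.

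\begin{definition}
A \emph{closure} of $M$ is a closing $(Y,R)$ of such an $N$. We set $\SH(M)=\HH(Y|R)$.
\end{definition}

For monopoles this is the group $\mathit{SHM}$ of \cite{KM}. For instantons it is $\mathit{SHI}$ when $w$ is zero on $M$.

\begin{theorem}\label{thm:indep}
The isomorphism class of $\SH(M)$ is the same for all closures of $M$.
\end{theorem}

The block $N$ is determined by the genus of $T$. So we must show that the group does not depend on the closing, and that it is unchanged when the genus of $T$ goes up by one.

\subsection{Regluing}

\begin{lemma}\label{lem:reglue}
All closings $(Y,R)$ of a block $N$ have isomorphic groups $\HH(Y|R)$.
\end{lemma}

\begin{proof}
Write $Y=N\cup(R\times I)$. Let $K$ be a non-separating curve in $R\times\{1/2\}$, framed by that surface. Then $Y_1$ is the closing in which $h$ is changed by a Dehn twist about $K$. In $Y_0$, the surface $R$ compresses to a homologous connected surface of genus $g-1$. If $g\ge2$, Proposition~\ref{prop:adj}(b) gives $\HH(Y_0|R)=0$. If $g=1$, then $w$ is odd on a sphere, so there are no flat connections and the group is again zero. By \eqref{eq:triangle}, $\HH(Y|R)\cong\HH(Y_1|R)$. Such twists generate the mapping class group.

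It remains to vary the extension of $w$. Two extensions differ by the dual of a class in $H_1(R;\Z/2)$. Adding a meridian of $K$ to $\omega$ leaves its class in $Y$ unchanged, and changes its class in $Y_1$ by a parallel copy of $K$. So this change does not affect $\HH(Y_1|R)$. Any closing can play the role of $Y_1$, and the curves $K$ generate $H_1(R;\Z/2)$.
\end{proof}

We write $\HH(N)$ for this group.

\subsection{Raising the genus}\label{sec:genus}

\begin{proposition}\label{prop:genus}
If $N=M\cup(T\times I)$ has genus $g\ge2$, then adding a handle to $T$ does not change $\HH(N)$.
\end{proposition}

\begin{proof}
Orient $c$ and let $A=c\times I$. Since $g\ge2$, there is a curve $c'\subset R_+$, disjoint from $c_+$ and homologous to it, such that $c_+\cup c'$ cuts $R_+$ into a surface $W$ of genus $1$ and a surface $W'$ of genus $g-2$. Each has two boundary circles. Both $c'$ and $c_-$ are non-separating, so we can form a closing $(Y,R)$ with
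\[
 h(c')=c_-
\]
as oriented curves. In $Y$, the annulus $A$ meets $R$ only in its boundary. It leaves $R$ downward along $c_+$ and upward along $c'$. The union $\Sigma=W\cup A$ is a closed orientable surface of genus $2$, which we orient like $W$.

For $b\ge0$, build an embedded surface $F_b$ from $W'$, from $b$ parallel copies of $A$, and from parallel copies $W_0,\dots,W_b$ of $W$, numbered upward. Along $c_+$, join $W'$ to $W_b$ and the annuli to the lower copies. Along $c'$, join $W'$ to $W_0$ and the annuli to the upper copies. The $j$th annulus connects $W_{j-1}$ to $W_j$, so $F_b$ is connected. Note that $F_0=R$. Put also $F_{-1}=W'\cup(-A)$, which is connected of genus $g-1\ge1$. Then
\begin{equation}\label{eq:affine}
 [F_b]=[R]+b[\Sigma],\qquad \chi(F_b)=\chi(R)-2b\qquad(b\ge-1).
\end{equation}
A curve on $R$ crossing $c_+$ once has odd intersection with $\Sigma$. Adding its dual if necessary, we choose the extension $w$ to be even on $\Sigma$. Every $F_b$ is then odd.

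Suppose $\HH(Y,s)\ne0$. By \eqref{eq:affine}, $\delta_s(F_b)$ is an affine function of $b$. By the adjunction inequality, it is non-negative for $b=-1,0,1,2$. If it vanishes at $b=0$ or at $b=1$, it therefore vanishes identically. Hence
\[
 \HH(Y|R)=\HH(Y|F_1).
\]

Now cut $Y$ along $F_1$. The result consists of $N$ cut along $A$, together with the layer $W\times I$ between $W_0$ and $W_1$. This layer is attached to the positive side of $A$ along $c_+$ and to the negative side along $c_-$, and these are the two sutures of $N_A$. So we obtain $M\cup(T'\times I)$, where $T'$ is formed by cutting $T$ along $c$ and inserting $W$. Thus $(Y,F_1)$ is a closure of $M$ whose auxiliary surface has one more handle.
\end{proof}

This proves Theorem~\ref{thm:indep} for monopoles, and for instanton closures of genus at least $2$. The next lemma records a consequence.

\begin{lemma}\label{lem:absorb}
Let $M'$ be formed from a sutured manifold $M$ and a product $P\times I$ by gluing $J\times I$ to part of $A(M)$, where $J\subset\partial P$ is a union of arcs and circles. Suppose every component of $P$ has some boundary outside $J$. If $M'$ is balanced, then so is $M$, and $\SH(M)\cong\SH(M')$.
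\end{lemma}

\begin{proof}
Let $T$ be an auxiliary surface for $M'$, of genus at least $2$. Then $P\cup T$ is connected. The closed surfaces $R_\pm(M)\cup P\cup T$ are connected and of equal genus, so $M$ is balanced. A closure of $M'$ made with $T$ is a closure of $M$ made with $P\cup T$.
\end{proof}

\subsection{Instanton closures of genus one}\label{sec:one}

For this remaining case we quote Floer's excision theorem \cite{Floer,BD}, much as in \cite[section~7.4]{KM}. Let $Y$ and $Y'$ contain odd tori, and form $\tilde Y$ by cutting along these and regluing crosswise. The theorem says that the standard cobordism induces an isomorphism $\HH(Y)\otimes\HH(Y')\cong\HH(\tilde Y)$. (Restricting to the $2$-eigenspace of $\mu(y)$ removes a factor of two from the original statement.)

Let $(Y,R)$ be a closure of $M$ of genus one. By Lemma~\ref{lem:reglue}, we may suppose that $h(c_+)=c_-$ and that $w$ is odd on the resulting torus $c\times S^1$. Take $Y'=\Sigma\times S^1$ with $\Sigma$ of genus $2$. Use the torus $d\times S^1$, where $d$ is non-separating, and the class dual to a curve in $\Sigma$ crossing $d$ once. Matching $c$ with $d$ gives a closure $(\tilde Y,\tilde R)$ of $M$ of genus $2$, and $\tilde R$ is homologous to $R\cup\Sigma$ in the cobordism. The only eigenvalue of $\mu(R)$ on $\HH(Y)$ is zero, so
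\[
 \HH(\tilde Y|\tilde R)\cong\HH(Y|R)\otimes\HH(Y'|\Sigma).
\]
The last factor does not depend on $M$. Taking $M$ to be a product and applying Proposition~\ref{prop:adj}(a), we see that it is $\C$. This completes the proof of Theorem~\ref{thm:indep}. \qed

\section{Decomposition theorems}\label{sec:decomp}

\subsection{Statement of the result}

\begin{definition}
A decomposing surface $S\subset M$ is \emph{coherent} if it has no closed components and the following holds for each component $U$ of $R(M)\setminus S$ that does not meet $A(M)$. If $U\subset R_+$, the normal of $S$ points into $U$ along at least one boundary curve. If $U\subset R_-$, it points out of $U$ along at least one boundary curve.
\end{definition}

\begin{theorem}\label{thm:decomp}
If $M$ is balanced and $S$ is coherent, then $M_S$ is balanced and $\SH(M_S)$ is a direct summand of $\SH(M)$.
\end{theorem}

We first treat surfaces in blocks.

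\subsection{Spinning a surface in a block}

Let $S$ be a coherent surface in a block $N$ of genus $g$, and put $C_\pm=S\cap R_\pm$. Throughout this subsection we suppose that the dual classes $\sigma_\pm\in H^1(R_\pm;\Z)$ are each $k$ times a primitive class, for the same $k\ge1$.

\begin{lemma}\label{lem:spin}
There are a closing $(Y,R)$ of $N$, homologically non-trivial closed surfaces $F_n\subset Y$, and compact surfaces $T_n$, for $n\ge0$, with the following properties.
\begin{enumerate}
\item Cutting $Y$ along $F_n$ gives $N_S\cup(T_n\times I)$, with $\partial T_n\times I$ glued to $A(N_S)$.
\item $F_n$ is the union of $S$ and a copy of $T_{n+1}$. We have $[F_{n+1}]=[F_n]+[R]$ and $\chi(F_{n+1})=\chi(F_n)+\chi(R)$.
\item For large $n$, the surface $T_n$ has $k$ components, each with boundary on both $C_+$ and $C_-$. If $g\ge2$, each has genus at least $2$.
\item Suppose $F_n$ is connected and of genus at least $2$ for all large $n$. Then for infinitely many $n$, the surface $F_n$ is odd and $\HH(Y|F_n)$ is a direct summand of $\HH(N)$.
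\end{enumerate}
\end{lemma}

\begin{proof}
The mapping class group acts transitively on primitive classes, so we can choose $h$ with $h^*\sigma_-=\sigma_+$. Write $Y=N\cup(R\times I)$, with $R\times\{0\}$ glued to $R_+$ and $R\times\{1\}$ to $R_-$, and regard $C_\pm$ as lying in $R$. Choose maps $f_\pm:R\to\R/\Z$ having $0$ as a regular value with preimage $C_\pm$, and increasing in the normal direction. They are homotopic, so $f_-=f_++\phi$ for a real function $\phi$. Adding an integer, we arrange that $\phi>1$. Define
\[
 W_n=\{(x,t)\in R\times I:\ f_+(x)+t(\phi(x)+n)=0\text{ in }\R/\Z\},
 \qquad F_n=S\cup W_n.
\]
The surface $W_n$ has boundary $C_+\times\{0\}\cup C_-\times\{1\}$, and its normal agrees there with that of $S$. So $F_n$ is closed and oriented. Its class is non-zero because it meets $R_+$ in $C_+$.

Let $\tilde R\to R$ be the pull-back of $\R\to\R/\Z$ by $f_+$. Let $\tilde f_+:\tilde R\to\R$ be the lift of $f_+$, and put $\tilde f_-=\tilde f_++\phi$. Define
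\[
 T_n=\{\tilde f_+\le0\}\cap\{\tilde f_-+n\ge1\}\subset\tilde R.
\]
Its boundary is one lift of $C_+$ and one of $C_-$.

(a) Each point of $(R\times I)\setminus W_n$ has a unique lift at which $u=\tilde f_++t(\phi+n)$ lies in $(0,1)$. Using $u$ as a coordinate in place of $t$, we identify $R\times I$, cut along $W_n$, with
\[
 \{(x,u)\in\tilde R\times I:\ \tilde f_+(x)\le u\le\tilde f_-(x)+n\}.
\]
Because $\phi>1$, this is the union of $T_n\times I$ and two disjoint wedges,
\[
 \{0\le\tilde f_+\le u\le1\}\quad\text{and}\quad\{0\le u\le\tilde f_-+n\le1\}.
\]
The first wedge is a collar on $R_+$ cut along $C_+$. It tapers to nothing on the negative side of $C_+$. On the positive side, which is where $N_S$ has its sutures, it ends in the annuli $\{\tilde f_+=0\}\times I$. The second wedge is a similar collar on $R_-$. Attaching the wedges to $N$ cut along $S$ therefore gives $N_S$, with $A(N_S)=\partial T_n\times I$.

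(b) Lifting $W_n$ to $\{u=0\}$ and forgetting $t$ identifies it with $\{\tilde f_+\le0\le\tilde f_-+n\}=T_{n+1}$. The surface $T_{n+1}$ is obtained from $T_n$ by attaching a copy of $R$ cut along $C_-$, which gives the Euler characteristic. Increasing $n$ by one adds $t$ to the circle-valued function defining $W_n$, and so adds $[R]$ to the class.

(c) The cover $\tilde R$ has $k$ components. Let $Z$ be one of them. It is a two-ended chain of copies of $R$ cut along a non-separating curve $e$. Both $\tilde f_\pm$ tend to $-\infty$ on one end and to $+\infty$ on the other.

We claim that $Z\cap\{\tilde f_+\le0\}$ is connected. It has just one non-compact component. Suppose it had a compact one. Take a point where $\tilde f_+$ is least on that component, and let $U$ be the region of $Z\setminus\tilde f_+^{-1}(\Z)$ containing the point. Then $\tilde f_+$ increases outward across every boundary curve of $U$. But $U$ is a lift of a component of $R_+\setminus C_+$, so this contradicts coherence. In the same way $Z\cap\{\tilde f_-+n\ge1\}$ is connected.

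Choose a lift $\tilde e$ of $e$ such that the half of $Z$ below it lies in $\{\tilde f_+<0\}$. For large $n$, the half above it lies in $\{\tilde f_-+n>1\}$. A point of $T_n\cap Z$ above $\tilde e$ can be joined to $\tilde e$ within $\{\tilde f_+\le0\}$, and the path stays in $T_n$ until it first meets $\tilde e$. Points below $\tilde e$ are treated symmetrically. So $T_n\cap Z$ is connected, and it has boundary of both kinds. As $n$ grows it contains arbitrarily many links of the chain, each of genus $g-1$.

(d) Since $w$ is odd on $R$, the surface $F_n$ is odd for all large $n$ of one parity. For these, (b) gives
\[
 \delta_s(F_{n+2})=\delta_s(F_n)+2\delta_s(R).
\]
If $\HH(Y,s)\ne0$, both terms on the right are non-negative. So $\delta_s(F_{n+2})=0$ implies $\delta_s(R)=0$, and $\HH(Y|F_{n+2})$ is a summand of $\HH(Y|R)$.
\end{proof}

\begin{proposition}\label{prop:block}
Suppose $g\ge2$. If $k>1$, suppose also that $F_n$ is connected for all large $n$. Then $N_S$ is balanced and $\SH(N_S)$ is a direct summand of $\HH(N)$.
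\end{proposition}

\begin{proof}
When $k=1$, the connectedness of $F_n$ follows from (b) and (c), because $S$ has no closed components. In either case, fix a large $n$ as in (d). Then $N'=N_S\cup(T_n\times I)$ is a block and $\HH(N')$ is a summand of $\HH(N)$. Both surfaces $R_\pm(N_S)\cup T_n$ are copies of $F_n$, so $N_S$ is balanced. If $k=1$, then $T_n$ is connected and $\HH(N')=\SH(N_S)$ by definition.

If $k>1$, choose a non-separating curve in each component of $T_n$, and let $S'\subset N'$ be the union of the vertical annuli over these curves. Their ends have connected complement in $R_\pm(N')$. So $S'$ is coherent and its boundary classes are primitive. By the case $k=1$, the group $\SH(N'_{S'})$ is a summand of $\HH(N')$. By Lemma~\ref{lem:absorb}, it is isomorphic to $\SH(N_S)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decomp}}

We extend $S$ to a surface $S'$ in $N=M\cup(T\times I)$. The arcs of $S\cap A(M)$ give signed points on $\partial T$. The signs add to zero, because the sutures bound $R_+(M)$. Take $T$ of large genus. Let $a\subset T$ consist of disjoint oriented arcs joining these points in pairs, together with one closed curve, chosen so that $T\setminus a$ is connected. Attach $a\times I$ to $S$.

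If $S$ meets an annulus of $A(M)$ in circles, continue these by parallel annuli which slope upward, over a collar of that component of $\partial T$, until they reach $T\times\{1\}$. Along their upper ends the normal points toward $M$. This defines $S'$.

There is a loop in $T$ that avoids the collars and meets $a$ once, so both boundary classes of $S'$ are primitive. To see that $S'$ is coherent, consider a component of $R_\pm(N)\setminus S'$. There are three possibilities.
\begin{itemize}
\item It is a component of $R(M)\setminus S$ missing $A(M)$. Then the hypothesis on $S$ applies.
\item It contains the part of $T\setminus a$ outside the collars. Then it lies on both sides of the closed curve in $a$.
\item It lies in $R_+$, and borders the upper end of a sloping annulus on the side toward $M$. Then the normal points into it there.
\end{itemize}
By Proposition~\ref{prop:block}, $N_{S'}$ is balanced and $\SH(N_{S'})$ is a summand of $\HH(N)=\SH(M)$.

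Finally, $S'$ cuts $T\times I$ into products: one on $T$ cut along $a$, and one on an annulus for each sloping annulus. Each contains part of the sutures of $N_{S'}$, and $N_{S'}$ is obtained by attaching them to $M_S$ along the pieces of $A(M)$. Lemma~\ref{lem:absorb} shows that $M_S$ is balanced and $\SH(M_S)\cong\SH(N_{S'})$. \qed

\section{Non-vanishing theorems}

\subsection{Taut sutured manifolds}

\begin{theorem}\label{thm:taut}
If $M$ is balanced and taut, then $\Lambda$ is a direct summand of $\SH(M)$. In the instanton case this holds for every $w$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:Gabai}(a) to each component of $M$ in turn. In a balanced manifold, the surfaces described there are coherent: a region missing the sutures must be an annulus between two parallel, coherently oriented curves. By Theorem~\ref{thm:decomp} and induction, every stage of the hierarchy is balanced, and its group is a summand of $\SH(M)$. The last stage is a product. It has a closure $S^1\times R$, so its group is $\Lambda$ by Proposition~\ref{prop:adj}(a).
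\end{proof}

\subsection{The closed case}

\begin{theorem}\label{thm:closed}
Let $Y$ be closed and irreducible. Let $R\subset Y$ be a connected surface that minimizes the Thurston norm in a non-zero homology class, and let $w$ be odd on $R$. Then $I_*(Y|R)_w\ne0$.
\end{theorem}

\begin{remark}
The minimizing hypothesis is left implicit in \cite[Theorem~7.21]{KM}. It cannot be dropped: adding a trivial handle to $R$ makes the group zero, by Proposition~\ref{prop:adj}(b).
\end{remark}

Cutting $Y$ along $R$ gives a taut block. So we must show that $\HH(N)\ne0$ for every taut block $N$. We need a surface to which Lemma~\ref{lem:spin} applies.

\begin{lemma}\label{lem:primitive}
In any block $N$ there are primitive classes $v_\pm\in H_1(R_\pm;\Z)$ whose sum is zero in $H_1(N;\Q)$.
\end{lemma}

\begin{proof}
Put $V_\pm=H_1(R_\pm;\Q)$. The kernel $L$ of $V_+\oplus V_-\to H_1(N;\Q)$ is Lagrangian, of dimension $m=2g$. If $L\cap V_+\ne0$, then the projection of $L$ to $V_-$ is not onto, and the symplectic complement of its image lies in $L\cap V_-$. The same holds with the signs exchanged. So if either intersection is non-zero then both are, and we take a primitive class in each.

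Otherwise $L$ is the graph of a symplectic isomorphism $B:V_+\to V_-$. By the Smith normal form, there are integral bases with $Be_i=d_ie_i'$, where the $d_i$ are positive rationals and each $d_{i+1}/d_i$ is an integer. Since $\prod d_i=1$, the numbers $d_m^m$ and $d_1^{-m}$ are integers. Hence so are $d_m$ and $d_1^{-1}$. Take
\[
 v_+=d_1^{-1}e_1+e_m,\qquad v_-=Bv_+=e_1'+d_me_m'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:first}
Let $N$ be a taut block, and let $v_\pm$ be as in Lemma~\ref{lem:primitive}. For some $k\ge1$ there is a coherent surface $S$, meeting $R_\pm$ in $k$ parallel curves of class $v_\pm$, such that $N_S$ is taut and the surfaces $F_n$ of Lemma~\ref{lem:spin} are connected for large $n$.
\end{lemma}

\begin{proof}
A multiple of $v_++v_-$ is zero in $H_1(N;\Z)$. So Theorem~\ref{thm:Gabai}(b) provides a taut decomposition along a surface with boundary of this form and no closed components. Let $S$ be a minimal non-empty union of its components having equally many boundary curves on $R_+$ and $R_-$. Call this number $k$. The form of the boundary makes $S$ coherent. Also $N_S$ is taut, by Theorem~\ref{thm:Gabai}(c) applied to the discarded components.

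By Lemma~\ref{lem:spin}(c), for large $n$ each component of $F_n\setminus S$ joins exactly one curve of $C_+$ to one of $C_-$. Each component of $F_n$ therefore contains equally many curves of $C_+$ and $C_-$. By minimality, there is only one component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed} in genus at least $2$]
Take $S$ from Lemma~\ref{lem:first}. By Proposition~\ref{prop:block}, $\SH(N_S)$ is a summand of $\HH(N)$. It is non-zero by Theorem~\ref{thm:taut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed} in genus $1$]
Suppose that $N$ is a taut block of genus $1$ with $\HH(N)=0$. Choose $v_\pm$ as in Lemma~\ref{lem:primitive}. Let $K$ be a simple closed curve on $R_+$ having intersection number $2$ with $v_+$. Push $K$ into the collar $R\times I$ of a closing $Y$, and give it the framing one greater than the surface framing. Then $Y$ and $Y_0$ are both closings of $N$, so $\HH(Y_1|R)=0$ by \eqref{eq:triangle}. In $Y_1$ the collar has become a Seifert manifold, with fibers parallel to $K$ and one exceptional fiber of order $2$. Repeating this with a parallel curve, we find that $\HH(N')=0$, for a suitable $w$, where
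\[
 N'=N\cup_{R_+}X
\]
and $X$ is Seifert fibered over an annulus with two exceptional fibers of order $2$. The block $N'$ is irreducible and its boundary tori are incompressible, so it is taut.

The manifold $X$ is the mapping torus of the elliptic involution on a surface $W$, a torus with disks removed around two of the fixed points. Thus $W$ meets each boundary torus of $X$ in one circle, which crosses the Seifert fiber twice. Twisting along a vertical annulus realizes every such slope, so we may suppose that $W$ meets $R_+$ in the class $v_+$. Its other boundary circle gives a primitive class $v_+'$ homologous to $v_+$. Apply Lemma~\ref{lem:first} to $N'$ and the classes $v'_+$ and $v_-$, obtaining $S$ and $F_n\subset Y'$.

No component of $S$ is a disk, since $\partial N'$ is incompressible. No component meeting $R_+(N')$ is an annulus. Indeed, such an annulus is not boundary-parallel, as the curves of $\partial S$ are coherently oriented. It could thus be isotoped to meet $X$ in essential annuli. These are vertical, because horizontal surfaces in $X$ have negative Euler characteristic, whereas $v_+'$ is not the fiber class. Hence $\chi(S)<0$.

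Here $T_n$ consists of annuli. So $\chi(F_n)=\chi(S)$, and $F_n$ is connected of genus at least $2$ for large $n$. Choose $n$ as in Lemma~\ref{lem:spin}(d). The block $N'_S\cup(T_n\times I)$ decomposes, along the vertical annuli over the cores of $T_n$, to give $N'_S$. It is therefore taut, by Theorem~\ref{thm:Gabai}(c). The case already proved gives $\HH(Y'|F_n)\ne0$. But this group is a summand of $\HH(N')=0$, a contradiction.
\end{proof}

\subsection{Property P}

The last step is the same as in \cite{KM}.

\begin{corollary}\label{cor:P}
Let $Y_1$ be the result of $+1$ surgery on a non-trivial knot in $S^3$. Then $\pi_1(Y_1)$ has an irreducible representation in $\mathit{SU}(2)$.
\end{corollary}

\begin{proof}
By \cite[Corollary~8.3]{G3}, the zero-surgery $Y_0$ is irreducible, and a minimal-genus Seifert surface caps off to a norm-minimizing surface in it. Theorem~\ref{thm:closed} gives $I_*(Y_0)_w\ne0$ for the non-zero class $w$. Floer's triangle for homology spheres \cite{Floer,BD} relates this group to $I_*(Y_1)$ and $I_*(S^3)=0$. So $I_*(Y_1)\ne0$, and $Y_1$ carries an irreducible flat connection.
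\end{proof}

\subsection{Questions}

Baldwin and Sivek \cite{BS} use excision along tori to construct natural isomorphisms between the groups of closures of different genus. Do these agree, up to a unit, with the equality in Proposition~\ref{prop:genus}? It would also be good to know whether section~\ref{sec:one} can be replaced by an argument that uses only the exact triangle.

\begin{thebibliography}{99}

\bibitem{BS} J.~A. Baldwin and S.~Sivek, Naturality in sutured monopole and instanton homology, \emph{J. Differential Geom.} 100 (2015).

\bibitem{BD} P.~J. Braam and S.~K. Donaldson, Floer's work on instanton homology, knots and surgery, in \emph{The Floer memorial volume}, Birkh\"auser, 1995.

\bibitem{DIS} A.~Daemi, N.~Iida and C.~Scaduto, Rank three instantons, representations and sutures, arXiv:2402.10448.

\bibitem{Donaldson} S.~K. Donaldson, \emph{Floer homology groups in Yang-Mills theory}, Cambridge University Press, 2002.

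\bibitem{Floer} A.~Floer, Instanton homology, surgery, and knots, in \emph{Geometry of low-dimensional manifolds, 1 (Durham, 1989)}, Cambridge University Press, 1990.

\bibitem{G1} D.~Gabai, Foliations and the topology of 3-manifolds, \emph{J. Differential Geom.} 18 (1983).

\bibitem{G2} D.~Gabai, Foliations and the topology of 3-manifolds II, \emph{J. Differential Geom.} 26 (1987).

\bibitem{G3} D.~Gabai, Foliations and the topology of 3-manifolds III, \emph{J. Differential Geom.} 26 (1987).

\bibitem{Juhasz} A.~Juh\'asz, Floer homology and surface decompositions, \emph{Geom. Topol.} 12 (2008).

\bibitem{KMbook} P.~B. Kronheimer and T.~S. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{KM} P.~B. Kronheimer and T.~S. Mrowka, Knots, sutures and excision, \emph{J. Differential Geom.} 84 (2010); arXiv:0807.4891.

\bibitem{KMOS} P.~B. Kronheimer, T.~S. Mrowka, P.~Ozsv\'ath and Z.~Szab\'o, Monopoles and lens space surgeries, \emph{Ann. of Math.} 165 (2007).

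\bibitem{LY} Z.~Li and F.~Ye, Instanton Floer homology, sutures, and Euler characteristics, arXiv:2101.05169.

\bibitem{Munoz} V.~Mu\~noz, Ring structure of the Floer cohomology of $\Sigma\times S^1$, \emph{Topology} 38 (1999).

\bibitem{MW} V.~Mu\~noz and B.-L. Wang, Seiberg-Witten-Floer homology of a surface times a circle for non-torsion spin$^c$ structures, \emph{Math. Nachr.} 278 (2005).

\bibitem{Ni} Y.~Ni, Some applications of Gabai's internal hierarchy, \emph{Adv. Math.} 250 (2014); arXiv:1111.0914.

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, Holomorphic triangle invariants and symplectic four-manifolds, \emph{Duke Math. J.} 121 (2004).

\bibitem{QY} H.~Qiu and F.~Ye, Monopole triangle over integers, arXiv:2606.29882.

\bibitem{Scaduto} C.~W. Scaduto, Instantons and odd Khovanov homology, \emph{J. Topol.} 8 (2015).

\end{thebibliography}

\end{document}
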